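\documentclass[11pt]{article}

\usepackage{amssymb,amsthm,amsmath}
\usepackage[utf8]{inputenc}

\def\F{{\mathcal F}}
\def\T{{\mathcal T}}
\def\RR{{\mathbb R}}
\def\Hol{\mathsf{Hol}}
\def\Diff{\mathsf{Diff}^{\infty}}
\def\dist{\operatorname{dist}}
\def\id{\mathrm{id}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Generic Finsler manifolds are determined by their holonomy group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Infinite dimensional Finsler holonomy groups have so far been studied
  through their tangent Lie algebras and their closures. Here we determine
  the group itself for generic metrics: only tree-like loops have trivial
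  holonomy. It follows that the holonomy group is locally free and has no
  one-parameter subgroups, so it is not a Lie group. We then prove that in
  dimension $>2$ it is a complete invariant. Any Finsler manifold whose
  holonomy group is conjugate to that of a generic Finsler manifold is
  homothetic to this manifold or to its reverse.
\end{abstract}

\section{Introduction}

Muzsnay and Nagy showed in \cite{MN1} that Finsler holonomy groups need
not be Riemannian ones, and in \cite{MN2} that they are infinite
dimensional for projectively flat Randers and Bryant--Shen manifolds of
non-zero constant flag curvature. For several projectively flat metrics the
closure of the holonomy group was later identified with the identity
component of the diffeomorphism group of the indicatrix, cf.~\cite{MN3},
\cite{MM}. Hubicska, Matveev and Muzsnay \cite{HMM} proved that an open
dense set of Finsler metrics has infinite dimensional holonomy.

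These theorems concern the tangent Lie algebra or the closure of the
group. Riemannian holonomy theory rests on two facts about the group
itself: it is a Lie group (Borel and Lichnerowicz), and the possible groups
can be listed (Berger). Whether Finsler holonomy groups are Lie groups is
recorded as an open question in \cite{HM}, Section 2.3. As to the possible
groups, it is conjectured in \cite{HMM} that the generic one is the full
diffeomorphism group of the indicatrix.

Our aim is to settle both questions for generic metrics, that is, for a
residual set in the $C^\infty$-topology. On any manifold of dimension
$n\ge2$ we obtain the following.
\begin{enumerate}
\item \emph{The holonomy group of a generic Finsler metric is the group of
    all loops modulo tree-like loops} (Theorem \ref{faithful}). \emph{It is
    locally free and contains no one-parameter subgroup} (Corollary
  \ref{notLie}).
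\item \emph{If $n>2$, the holonomy group of a generic Finsler manifold
    determines the manifold and the metric, up to a constant factor and
    reversal, among all Finsler manifolds} (Theorem \ref{main}).
\end{enumerate}
By the first result the Lie group question has a negative answer, and the
conjecture of \cite{HMM} fails for the group itself. We make no claim about
its closure. By the second result there is no Finslerian list of holonomy
groups: generically, to classify them is to classify the metrics.

It is classical that a connection can be recovered from the \emph{map}
which assigns to each loop its holonomy, cf.~\cite{Ba}. In Theorem
\ref{main} only the \emph{image} of this map is given, up to conjugacy. We
use the theorem of Hambly and Lyons \cite{HL} on iterated integrals and the
covering $\RR$-tree of Berestovski\u{\i} and Plaut \cite{BP}. Arcwise
connected free groups of diffeomorphisms were constructed by Grabowski
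\cite{Gr}. The idea of recovering points from groups of small loops comes
from Eda's work \cite{Eda} on one-dimensional spaces, and the use of the
growth of powers to obtain continuity goes back to Dudley \cite{Du}.

\section{Preliminaries}

Manifolds are smooth, connected and without boundary, and $n=\dim M\ge2$.
We fix a real analytic structure on $M$ and a proper analytic embedding
$M\subset\RR^q$. The length $\ell$ is measured in the induced complete
Riemannian metric. Paths in $M$ are Lipschitz, and $\alpha\beta$ means first
$\alpha$, then $\beta$.

\subsubsection*{Finsler manifold, horizontal distribution, curvature}

Let $\F$ be a Finsler function, not necessarily reversible. Its energy
$E=\frac12\F^2$ is smooth on $TM\setminus\{0\}$ and has positive definite
Hessian $g_{ij}=E_{y^iy^j}$. The geodesic coefficients and the horizontal
lifts of the coordinate fields are
\begin{equation}\label{spray}
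  G^i=\tfrac12g^{il}\big(y^kE_{x^ky^l}-E_{x^l}\big),\qquad
  h_j=\frac{\partial}{\partial x^j}-G^i_j\frac{\partial}{\partial y^i},
\end{equation}
where lower indices of $G^i$ denote $y$-derivatives. One has $h_j\F=0$. The
curvature is given by $[h_j,h_k]=R^i_{jk}\,\partial/\partial y^i$, that is,
\[
  R^i_{jk}=\frac{\partial G^i_j}{\partial x^k}-\frac{\partial G^i_k}{\partial x^j}
  +G^m_jG^i_{km}-G^m_kG^i_{jm}.
\]
Differentiation and cyclic summation give the Bianchi identity
\begin{equation}\label{bianchi}
  \frac{\partial R^i_{jk}}{\partial y^l}+\frac{\partial R^i_{kl}}{\partial y^j}
  +\frac{\partial R^i_{lj}}{\partial y^k}=0.
\end{equation}
We denote by $SM$ the bundle of rays in $TM$, realized as the Euclidean
unit tangent bundle in $\RR^{2q}$. Radial projection identifies $S_xM$ with
the indicatrix of any Finsler function at $x$. The horizontal distribution
descends to $SM$, and the curvature becomes a linear map
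$R_x\colon\bigwedge^2T_xM\to{\mathfrak X}^\infty(S_xM)$.

Let $\phi\in C^\infty_c(SM)$, extended as a $2$-homogeneous function, and
replace $E$ by $E+s\phi$. The derivative at $s=0$ of the horizontal lift of
$v\in T_xM$ is a vertical vector $D_v\phi$. By (\ref{spray}) the variation of
$G^i$ is
\[
  \tfrac12g^{il}\big(y^k\phi_{x^ky^l}-2G^m\phi_{y^my^l}-\phi_{x^l}\big),
\]
so $D_v$ is a linear differential operator of order $3$. Let $u$ be the ray
of $y$. A covector $\eta\in T^*_uSM$ is given by its values
$\xi,\zeta\in T^*_xM$ on horizontal and on vertical lifts, the only
restriction being $\zeta(y)=0$. The principal symbol of $D_v$ is
\begin{equation}\label{symbol}
  \sigma_v(\eta)=-\tfrac12\,\xi(y)\,\zeta(v)\,\zeta^\sharp ,
\end{equation}
where $\zeta\mapsto\zeta^\sharp$ is the isomorphism $T^*_uS_xM\to T_uS_xM$
given by the inner product $g_{ij}(x,y)$.

\subsubsection*{Holonomy group}

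The horizontal lifts of a path $\gamma$ define the parallel translation
$\tau_\gamma\colon S_{\gamma(0)}M\to S_{\gamma(1)}M$. The \emph{holonomy group}
$\Hol_o(M)\subset\Diff(S_oM)$ consists of the translations along piecewise
differentiable loops at $o$, by which we always mean piecewise $C^1$ loops.
Two holonomy groups are \emph{conjugate} if a diffeomorphism of the
indicatrices carries one onto the other. This notion does not depend on the
base points.

We need three standard properties of the equation of horizontal lifts.
\begin{enumerate}
\item[(H1)] Let $E_j\to E$ smoothly on compact subsets of $SM$, and let
  $\gamma_j\to\gamma$ uniformly with bounded Lipschitz constants. Then the
  horizontal lifts converge uniformly, together with their derivatives
  with respect to the initial point and to the parameter $s$ of
  $E_j+s\phi$.
\item[(H2)] If $\F$ is real analytic, then so is every $\tau_\gamma$.
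\item[(H3)] For a short loop $\gamma$ at $x$ we have, in local coordinates,
  \[
    \tau_\gamma=\id+R_x\big(\omega(\gamma)\big)+O\big(\ell(\gamma)^3\big),\qquad
    \omega^{jk}(\gamma)=\int_{s<t}d\gamma^j(s)\,d\gamma^k(t).
  \]
\end{enumerate}
Property (H1) follows from the Arzel\`a--Ascoli theorem and uniqueness of
solutions, because the equation is linear in $\dot\gamma_j$ and
$\dot\gamma_j\to\dot\gamma$ weakly. The other two follow from Picard
iteration.

\subsubsection*{Generic metrics}

We give the set of Finsler energies the topology of smooth convergence on
compact subsets of $SM$. It is a $G_\delta$ subset of $C^\infty(SM)$, hence a
Baire space. A property holds for a \emph{generic} metric if it holds on a
residual subset. In the finer Whitney topology the Finsler energies form an
open set and the analytic functions are dense (\cite{Hi}, Chapter 2).
Therefore the analytic metrics are dense.

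Put $N=2n-1$. We use charts $(x,z)\in\RR^N$ of $SM$ in which a ray is
represented by the vector $y$ having one coordinate equal to $\pm1$, the
other coordinates being $z$. Here
$h_j=\partial/\partial x^j+A^a_j[E]\,\partial/\partial z^a$, and the $A^a_j[E]$
are rational functions of $z$ and of the $3$-jet of $E(x,z)$. Thom's
transversality theorem (\cite{Hi}, Chapter 3), applied to compact pieces of
strata in countably many charts, gives:
\\[1ex]
\emph{A semialgebraic set of codimension $>N$ in the space $J^k(\RR^N)$ of
  $k$-jets contains no jet of a generic energy.}

\subsubsection*{Tree-like loops, covering tree}

A loop is \emph{tree-like} if it is contractible within its own image. The
theorem of Hambly and Lyons (\cite{HL}, see also \cite{BGLY}, Theorem 1.1
and the preceding discussion) states:
\\[1ex]
\emph{A Lipschitz loop in $\RR^q$ is tree-like if and only if all its
  iterated integrals
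  $\int_{t_1<\dots<t_k}d\gamma^{i_1}(t_1)\cdots d\gamma^{i_k}(t_k)$, $k\ge1$,
  vanish.}
\\[1ex]
Two paths with the same ends are \emph{equivalent} if $\alpha\beta^{-1}$ is
tree-like. Let $\T$ be the set of classes $[\alpha]$ of paths starting at $o$,
let $*$ be the class of the constant path, and let $p\colon\T\to M$ be the
endpoint map. The classes of loops form a group $\Lambda$, and those of
piecewise $C^1$ loops form a subgroup $\Lambda^1$. Let $\dist([\alpha],[\beta])$
be the least length of a path equivalent to $\alpha^{-1}\beta$. We quote from
\cite{BP}, Theorems 1 and 5:
\\[1ex]
\emph{$\T$ is a complete $\RR$-tree. The group $\Lambda$ is locally free, and it
  acts freely and isometrically on $\T$ by $[\gamma][\alpha]=[\gamma\alpha]$. The
  map $p$ is $\Lambda$-invariant and preserves the length of paths. A path
  $\beta$ starting at $p([\alpha])$ has a unique rectifiable lift starting at
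  $[\alpha]$, and this lift ends at $[\alpha\beta]$.}
\\[1ex]
Every $g\ne1$ in $\Lambda$ translates a line $A_g\subset\T$, its axis, by a
length $\|g\|>0$. We put $\|1\|=0$ and $|g|=\dist(*,g*)$. For $g,h\neq1$ one has
(cf.~\cite{Chi}, Chapter 3)
\begin{gather}
  \dist(a,ga)=\|g\|+2\dist(a,A_g),\qquad \|g^k\|=k\|g\|\quad(k>0),\label{axis}\\
  \|gh\|=\|g\|+\|h\|+2\dist(A_g,A_h)\quad\text{if } A_g\cap A_h=\emptyset .\label{product}
\end{gather}

\begin{lemma}\label{tree}
  The following assertions hold:
  \begin{enumerate}
  \item[(a)] tree-like loops have trivial holonomy, so $\tau_a$ is defined for
    $a\in\T$,
  \item[(b)] if $f\colon M'\to M$ is a local diffeomorphism and $f\circ c$ is a
    tree-like loop, then $c$ is closed,
  \item[(c)] every abelian subgroup of $\Lambda$ is cyclic.
  \end{enumerate}
\end{lemma}
\begin{proof}
  A tree-like loop $\gamma$ lifts to a loop in $\T$. Subdivide the lift and
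  replace each piece by the segment joining its ends. The result is a closed
  edge path in a finite tree. Its projection $\gamma_1$ therefore reduces to a
  point by cancelling finitely many subpaths $\alpha\alpha^{-1}$. Hence
  $\tau_{\gamma_1}=\id$, and refining the subdivision we get (a) from (H1).

  Let $\gamma=f\circ c$, and choose the subdivision so that each piece of $c$
  lies in an open set on which $f$ is injective. A segment of $\T$ is
  contained in every path joining its ends. So $\gamma_1$ has a lift to $M'$
  with the same ends as $c$. The cancellations lift as well, which proves
  (b).

  The non-trivial elements of an abelian subgroup have a common axis, on which
  they act by translations. These preserve the non-constant continuous map
  $p$, so they form a discrete group.
\end{proof}

\section{Holonomy of generic Finsler manifolds}

Let $\gamma\colon[0,1]\to M$ be a loop and $\tilde\gamma$ its horizontal lift
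starting at $u$. The first variation of $\tau_\gamma(u)$ under the perturbation
$E+s\phi$ is
\begin{equation}\label{variation}
  V(\gamma,u,\phi)=\int_0^1 d\tau_{\gamma|[t,1]}
  \Big(D_{\dot\gamma(t)}\phi\,\big(\tilde\gamma(t)\big)\Big)\,dt\ \in\RR^{2q}.
\end{equation}

\begin{definition}
  A Finsler metric has \emph{property} (P) if the following holds for all
  loops $\gamma$, with any base point. Suppose that $\tau_\gamma=\id$ on an open
  set $U\subset S_{\gamma(0)}M$, and that the lift of $\gamma$ starting at some
  $u'\in U$ misses the support of $\phi$. Then $V(\gamma,u,\phi)=0$ for every
  $u\in U$.
\end{definition}

\begin{proposition}\label{propP}
  A generic Finsler metric has property {\rm(P)}.
\end{proposition}
\begin{proof}
  For $\phi\in C_c^\infty(SM)$ and $m\in\mathbb N$ let ${\mathcal B}(\phi,m)$ be the
  set of energies for which there are an $m$-Lipschitz loop $\gamma$ with
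  $|\gamma(0)|\le m$ and points $u,u'\in S_{\gamma(0)}M$ such that
  \begin{enumerate}
  \item[(i)] $\tau_\gamma(u)=u$ and $|V(\gamma,u,\phi)|\ge1/m$,
  \item[(ii)] $\tau_\gamma=\id$ on the open ball of radius $1/m$ about $u'$ in
    $S_{\gamma(0)}M$,
  \item[(iii)] the lift of $\gamma$ starting at $u'$ has distance at least $1/m$
    from the support of $\phi$.
  \end{enumerate}
  The triples $(\gamma,u,u')$ range over a compact set, so
  ${\mathcal B}(\phi,m)$ is closed by (H1).

  Take the finite unions $K$ of closed balls from a countable base of $SM$,
  and for each $K$ a countable dense set of functions supported in $K$. If
  (P) fails, then it fails with one of these countably many functions. So it
  suffices to show that ${\mathcal B}(\phi,m)$ has no interior.

  Otherwise its interior contains an analytic energy $E_0$, and
  $E_s=E_0+s\phi$ belongs to ${\mathcal B}(\phi,m)$ for small $s>0$. Let
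  $(\gamma,u,u')$ be a corresponding triple for $E_s$. By (iii), the
  $E_s$-horizontal lifts starting near $u'$ are also $E_0$-horizontal. Hence by
  (ii) the $E_0$-holonomy of $\gamma$ is the identity near $u'$, and by (H2) it
  is the identity everywhere.

  Let $w(r)$ be the image of $u$ under the $E_r$-holonomy of $\gamma$. Then
  $w(0)=w(s)=u$. By (H1) and compactness, $|w''|\le C$ on $[0,s]$ with $C$
  independent of $s$ and of the triple. Thus $|w'(s)|\le Cs$. For small $s$ this
  contradicts $|w'(s)|\ge1/m$, which holds by (i).
\end{proof}

Let $\gamma$ be a non-constant loop of constant speed. A point $x$ of its image
is \emph{regular} if $\gamma^{-1}(x)$ is a finite subset $\{t_1<\dots<t_m\}$ of
$(0,1)$ and $\dot\gamma(t_i)=\varepsilon_iv$ for some $v\ne0$ and signs
$\varepsilon_i=\pm1$. Almost every point of the image, with respect to the
Hausdorff measure ${\mathcal H}^1$, is regular. This follows from the area
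formula, since pairs $(s,t)$ with $\gamma(s)=\gamma(t)$ and linearly independent
velocities are isolated, hence countable.

\begin{lemma}\label{balance}
  Assume {\rm(P)}, let $\tau_\gamma=\id$ on a non-empty open set $U$, and let $x$
  be a regular point. Then $\{1,\dots,m\}$ can be divided into classes $J$ such
  that $\sum_{i\in J}\varepsilon_i=0$, and such that for $i<j$ in the same class
  the holonomy of $\gamma|[t_i,t_j]$ is the identity on a non-empty open set.
\end{lemma}
\begin{proof}
  Write $\tau_i=\tau_{\gamma|[0,t_i]}$. Choose $u\in U$ outside the boundaries of
  the closed sets $\{\tau_i=\tau_j\}$, and so that no $\tau_i(u)$ is the ray of
  $\pm v$. We put $i$ and $j$ into the same class if $\tau_i(u)=\tau_j(u)$. Then
  $\tau_i=\tau_j$ near $u$, which gives the second assertion.

  Fix a class $J$ and let $w=\tau_i(u)$, $i\in J$, be the ray of $y$. Choose
  $u'\in U$ with $\tau_i(u')\ne w$ for all $i$. The lift starting at $u'$ misses a
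  neighbourhood of $w$. In coordinates $X\in\RR^N$ of $SM$ centered at $w$ put
  $\phi_r(X)=r^2\psi(X/r)$, where $\psi$ has compact support. By (P) we have
  $V(\gamma,u,\phi_r)=0$ for small $r$.

  The lift $\tilde\gamma$ starting at $u$ passes through $w$ exactly at the times
  $t_i$, $i\in J$. There it is differentiable with velocity $\varepsilon_iv^h$,
  where $v^h$ is the horizontal lift of $v$ at $w$. So the integrand of
  (\ref{variation}) is supported in intervals $|t-t_i|\le Cr$. As $r\to0$, we
  have $\tilde\gamma(t_i+r\theta)/r\to\varepsilon_i\theta v^h$ locally uniformly
  in $\theta$, and $\dot\gamma(t_i+r\theta)\to\varepsilon_iv$ weakly. The terms of
  order less than $3$ in $D\phi_r$ are bounded, so they do not contribute to the
  limit. We obtain
  \[
    0=\Big(\sum_{i\in J}\varepsilon_i\Big)\,
    L\int_{\RR}\big(\sigma_v(\partial)\psi\big)(\theta v^h)\,d\theta .
  \]
  Here $\sigma_v(\partial)$ is the principal part of $D_v$, frozen at $w$. The
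  isomorphism $L$ is the differential at $w$ of $\tau_\gamma\circ\tau_i^{-1}$,
  which is the same for all $i\in J$.

  Since $v$ and $y$ are independent, there is a covector $\eta$ with $\xi(v)=0$,
  $\xi(y)\ne0$ and $\zeta(v)\ne0$. Take $\psi(X)=\frac16\eta(X)^3\kappa(X)$ with a
  cut-off function $\kappa\ge0$, $\kappa(0)>0$. As $\eta(v^h)=0$, the integral equals
  $\sigma_v(\eta)\int\kappa(\theta v^h)\,d\theta$. This is non-zero by
  (\ref{symbol}), and hence $\sum_{i\in J}\varepsilon_i=0$.
\end{proof}

\begin{theorem}\label{faithful}
  Let $\F$ be a generic Finsler metric on $M$. If the holonomy of a Lipschitz
  loop is the identity on a non-empty open subset of the indicatrix, then the
  loop is tree-like. Consequently $g\mapsto\tau_g^{-1}$ is an injective
  homomorphism on $\Lambda$, and it maps $\Lambda^1$ isomorphically onto
  $\Hol_o(M)$.
\end{theorem}
\begin{proof}
  We may assume (P). We show by induction on $k$ that all iterated integrals of
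  orders $1,\dots,k$ vanish for every loop whose holonomy is the identity on a
  non-empty open set. For $k=1$ this holds for any loop.

  Assume it for $k$. Let $\gamma$ be such a loop, of constant speed, and let $I(t)$
  be an iterated integral of order $k$ of $\gamma|[0,t]$. Consider a regular point
  $x$ and indices $i<j$ in one class of Lemma \ref{balance}. The induction
  hypothesis applies to $\gamma|[t_i,t_j]$. By Chen's formula for the iterated
  integrals of a product of paths we get $I(t_i)=I(t_j)$. Hence
  $\sum_{i=1}^m\varepsilon_iI(t_i)=0$, and the area formula gives
  \[
    \int_0^1I(t)\,d\gamma^l(t)=\int_{\gamma([0,1])}\frac{v^l}{|v|}
    \sum_{i}\varepsilon_iI(t_i)\;d{\mathcal H}^1(x)=0 .
  \]
  This completes the induction. The assertion follows from the Hambly--Lyons
  theorem and Lemma \ref{tree}(a).
\end{proof}

\begin{corollary}\label{notLie}
  The holonomy group of a generic Finsler metric is locally free, and its
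  abelian subgroups are cyclic. Every homomorphism $\RR\to\Hol_o(M)$ is trivial.
  In particular $\Hol_o(M)$ has no structure of a Lie group of positive
  dimension with an exponential map, be it finite dimensional, Banach or
  regular.
\end{corollary}
\begin{proof}
  Apply Lemma \ref{tree}(c). A divisible cyclic group is trivial.
\end{proof}

\begin{remark}
  For an arbitrary metric, (H1) shows that $\Hol_o(M)$ lies in a countable union
  of compact subsets of $\Diff(S_oM)$. If it is closed, then it is locally
  compact by Baire's theorem, hence a finite dimensional Lie group by the
  theorem of Bochner and Montgomery \cite{BM}. So none of the infinite
  dimensional holonomy groups in \cite{MN2}, \cite{MN3}, \cite{MM} is closed.
\end{remark}

\section{Curvature and connection of generic Finsler manifolds}

From now on $n\ge3$. We prove two local properties of generic metrics.

\begin{definition}
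  A vector field is of \emph{rotation type} at a point if, in some coordinates
  centered there, it is linear with a skew-symmetric matrix, possibly zero.
\end{definition}

\begin{lemma}\label{kernel}
  Let $\F$ be any Finsler metric. If $R_x(Z,\cdot)=0$ for some $Z\ne0$, then every
  field $R_x(X,Y)$ is of rotation type at the ray of $Z$.
\end{lemma}
\begin{proof}
  We regard curvature fields as $1$-homogeneous vector fields on
  $T_xM\setminus\{0\}$. They annihilate $\F$, so they are determined by their
  projections to $S_xM$. By (\ref{bianchi}) the field $W=R_x(X,Y)$ satisfies
  $\partial_ZW=0$. Hence $W(y)=W(y+tZ)=t\,W(Z+y/t)$ for $y\notin\RR Z$ and $t>0$.
  Letting $t\to\infty$ we find $W(Z)=0$ and $W(y)=dW_Z(y)$.

  So $W$ is linear. Its flow preserves $\F$, and therefore also some inner
  product. The orthogonal affine hyperplane through $Z$ gives the required
  coordinates on $S_xM$.
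\end{proof}

\begin{proposition}\label{rotation}
  For a generic Finsler metric, no field $R_x(\omega)$ with $x\in M$ and
  $0\ne\omega\in\bigwedge^2T_xM$ is of rotation type at any point. In particular
  every $R_x$ is injective.
\end{proposition}
\begin{proof}
  The $k$-jet of $R_x(\omega)$ along the fibre is a rational function of $\omega$
  and of the $(k+4)$-jet of $E$. Let $\Sigma_k$ be the set of pairs
  $(\omega,j^{k+4}E)$, $|\omega|=1$, for which it is the $k$-jet of a field of
  rotation type at the base point of the jet. This set is semialgebraic, and it
  projects into $\Sigma_{k-1}$. We show that for odd $k\ge3$ the fibres of this
  projection have positive codimension in the space of derivatives of $E$ of
  order $k+4$. Then the codimension of $\Sigma_k$ tends to infinity. The same
  remains true after forgetting $\omega$, and transversality gives the assertion.

  Translate the coordinates so that the base point is $(x,z)=(0,0)$, and let $y$
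  represent this ray. By (\ref{symbol}) the variation of $R(\omega)$ has principal
  symbol $-\frac12\xi(y)\langle\omega,\xi\wedge\zeta\rangle\zeta^\sharp$. Since
  $\omega$ has rank at least $2$, there is a linear form $\alpha$ with
  $\alpha(y)\ne0$ and $\iota_\alpha\omega\notin\RR y$. Let $v\ne0$ be the vertical
  vector defined by $\iota_\alpha\omega$.

  Add $\frac12\alpha(x)^2P(z)$ to $E$, with $P$ homogeneous of degree $k+2$. This
  changes only the derivatives of order $k+4$. It adds
  $-\frac12\alpha(y)\operatorname{grad}(\partial_vP)$ to the $k$-jet of $R_0(\omega)$,
  the gradient being taken for the constant inner product of (\ref{symbol}).
  Choose $P$ with $\partial_vP=|z|^{k+1}$ for this inner product. We get a line in
  the space of derivatives of order $k+4$, along which the $k$-jet changes by
  $tQ$, $t\in\RR$. Here $Q$ is homogeneous of degree $k$, and
  $\operatorname{div}Q>0$ for $z\ne0$.

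  Suppose that the points $0$ and $t\ne0$ of such a line both lie in $\Sigma_k$. In
  suitable coordinates the two jets are $Lz$ and $Lz+tQ_1$ with $L$
  skew-symmetric. The field $Q_1$ is a linear transform of $Q$, so it still has
  positive divergence. The second jet is linearized by a map $\varphi$, which we
  may take tangent to the identity. The terms of degree $k$ in
  $d\varphi(Lz+tQ_1)=L\varphi$ give $tQ_1=L\varphi_k-d\varphi_k(Lz)$. Hence
  \[
    t\operatorname{div}Q_1=-\partial_{Lz}\operatorname{div}\varphi_k .
  \]
  The right hand side has integral zero over the unit ball, a contradiction. So
  every line in the chosen direction meets the fibre at most once.
\end{proof}

\begin{proposition}\label{gauge}
  A generic Finsler metric $\F$ has the following property. Let $\F'$ be any
  Finsler metric on a connected open set $U\subset M$. Let $\chi$ be a
  diffeomorphism of $SU$ which covers the identity of $U$ and carries the
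  horizontal distribution of $\F$ to that of $\F'$. Then there is a constant
  $\lambda\ne0$ such that $\F'(y)=\F(\lambda y)$ and
  $\chi(u)=\operatorname{sign}(\lambda)\,u$.
\end{proposition}
\begin{proof}
  We consider two systems of differential equations, for the unknowns
  $(E,E',\chi)$ and $(E,\rho)$ respectively, where $j=1,\dots,n$:
  \begin{align}
    \frac{\partial\chi^a}{\partial x^j}+A^b_j[E]\frac{\partial\chi^a}{\partial z^b}
    &=A^a_j[E'](x,\chi),\label{sys1}\\
    \frac{\partial\rho}{\partial x^j}+A^b_j[E]\frac{\partial\rho}{\partial z^b}&=0.\label{sys2}
  \end{align}
  They have order $3$ in the Finsler energies $E,E'$ and order $1$ in $\chi,\rho$. For
  (\ref{sys1}) we admit only jets at which $\partial\chi/\partial z$ is invertible
  and the vectors $y,y'$ representing $u,\chi(u)$ are independent. For
  (\ref{sys2}) we admit only jets with $\partial\rho/\partial z\ne0$. We claim that
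  a generic $E$ is not part of any local solution with an admissible jet.

  First, at an admissible jet satisfying the equations, the symbol is injective
  for some covector $\eta$. By (\ref{symbol}), the symbol of (\ref{sys1}) maps
  $(a,a',w)$ to the vector valued form
  \[
    \xi\otimes w-\tfrac12a\,\xi(y)\,\zeta\otimes d\chi(\zeta^\sharp)
    +\tfrac12a'\,\xi(y')\,\zeta'\otimes\zeta'^{\,\sharp}.
  \]
  Here $(\xi,\zeta')$ is the image of $\eta=(\xi,\zeta)$ under the map
  $(x,z)\mapsto(x,\chi)$, which preserves horizontal spaces, and the last $\sharp$
  refers to $E'$. Choose $\zeta$ with $\zeta(y)=0$ and $\zeta(y')\ne0$. Since
  $\zeta'\ne0$ and $\zeta'(y')=0$, the forms $\zeta,\zeta'$ are independent. As
  $n\ge3$, we can choose $\xi$ independent of both, with $\xi(y)\xi(y')\ne0$. Then
  the symbol is injective. The symbol of (\ref{sys2}) is
  \[
    (a,w)\mapsto w\,\xi-\tfrac12a\,\xi(y)\,d\rho(\zeta^\sharp)\,\zeta .
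  \]
  It is injective if $\xi,\zeta$ are independent and
  $\xi(y)\,d\rho(\zeta^\sharp)\ne0$.

  For either system let $Z_k$ be the semialgebraic set of admissible jets which
  satisfy the equations and their derivatives up to order $k$. These jets have
  order $k+3$ in the energies and order $k+1$ in the other unknown. For $k\ge1$, a
  non-empty fibre of $Z_k\to Z_{k-1}$ is an affine space. It is parallel to the
  space of homogeneous polynomial solutions, of these degrees, of the constant
  coefficient system given by the symbol.

  Injectivity at $\eta$ allows us to solve this system for the highest derivatives
  transversal to the hyperplane $\eta=0$. So a polynomial solution is determined by
  its Cauchy data, which are at most $n+5$ homogeneous polynomials in $N-1$
  variables of degree at most $k+3$. The fibres therefore have dimension
  $O(k^{N-2})$, and $\dim Z_k=O(k^{N-1})$. On the other hand
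  $\dim J^{k+3}(\RR^N)\ge k^N/N!$. For large $k$ the jets of $E$ occurring in $Z_k$
  thus form a set of codimension $>N$, and the claim follows.

  Now let $\F'$ and $\chi$ be as in the statement. They solve (\ref{sys1}), so
  $\chi(u)=\pm u$ everywhere, and the sign is constant. Replacing $\F'(y)$ by
  $\F'(-y)$ if necessary, we may assume $\chi=\id$. Then $G'^i_j-G^i_j$ is
  proportional to $y^i$ for each $j$. Contraction with $y^j$ gives $G'^i-G^i=Py^i$
  for some function $P$. Hence $P\delta^i_j$ is also proportional to $y^i$, and
  $P=0$. The two metrics thus have the same fields $h_j$, and $\rho=\F'/\F$ solves
  (\ref{sys2}). By the claim $\partial\rho/\partial z=0$, so $\rho$ is constant.
\end{proof}

\section{Finsler manifolds with conjugate holonomy groups}

In this section $\F$ satisfies the conclusions of Theorem \ref{faithful} and of
Propositions \ref{rotation} and \ref{gauge}. Let $(M',\F')$ be an arbitrary
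Finsler manifold, and let $\Psi_0\colon S_{o'}M'\to S_oM$ be a diffeomorphism with
\begin{equation}\label{into}
  \Psi_0\,\Hol_{o'}(M')\,\Psi_0^{-1}\subset\Hol_o(M).
\end{equation}
Paths in $M'$ are piecewise $C^1$, and primes denote objects of $M'$. For a loop
$\gamma$ at $o'$ let $\Phi(\gamma)$ be the unique element of $\Lambda$ with
$\tau_{\Phi(\gamma)}=\Psi_0\tau'_\gamma\Psi_0^{-1}$. The map $\Phi$ is
multiplicative. If $\beta$ is a path starting at $o'$ and $\gamma$ is a loop at
its endpoint, we put $\Phi_\beta(\gamma)=\Phi(\beta\gamma\beta^{-1})$.

\subsubsection*{Construction of the point map}

\begin{lemma}\label{bounded}
  For every $\beta$ there are $\delta,K>0$ such that $|\Phi_\beta(\gamma)|\le K$
  whenever $\ell(\gamma)\le\delta$.
\end{lemma}
\begin{proof}
  Identify a neighbourhood of $\beta(1)$ with $\RR^n$, so that $\beta(1)=0$. Consider
  the Banach space of $C^1$ maps $c\colon[0,1]\to\RR^n$ with $c=\dot c=0$ at both
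  ends. Its subsets $\{|\Phi_\beta(c)|\le m\}$ are closed. Indeed, let $c_j\to c$,
  and represent $\Phi_\beta(c_j)$ by $m$-Lipschitz loops in $M$. A subsequence
  converges to an $m$-Lipschitz loop. By (H1) this loop has the same holonomy as
  $\Phi_\beta(c)$, so it represents $\Phi_\beta(c)$ by Theorem \ref{faithful}.

  By Baire's theorem one of these subsets contains a ball. We may assume that its
  center $c_0$ vanishes on some interval $[1-\theta,1]$. A loop $\gamma$ of
  Euclidean length at most $\delta$ has a reparametrization $c$ in our space,
  supported in $[1-\theta,1]$, with $|\dot c|\le4\delta/\theta$. For small $\delta$
  the loop $c_0+c$ lies in the ball. It is a reparametrization of $c_0\gamma$, and
  hence $|\Phi_\beta(\gamma)|\le2m$.
\end{proof}

\begin{lemma}\label{center}
  Every point of $M'$ has a neighbourhood $W$ and constants $C,\varepsilon>0$ with the
  following property. For every path $\beta$ from $o'$ ending in $W$ there is
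  $a\in\T$ such that
  \begin{equation}\label{move}
    \dist\big(a,\Phi_\beta(\gamma)a\big)\le C\ell(\gamma)\qquad
    \text{whenever }\ \ell(\gamma)\le\varepsilon .
  \end{equation}
\end{lemma}
\begin{proof}
  Let $\beta_0$ end at the given point. Lemma \ref{bounded} for $\beta_0$ gives,
  after halving $\delta$, constants $\delta,K$ valid for all paths $\beta_0c$ with
  $\ell(c)\le\delta/2$. Let $W$ be the open ball of radius $\delta/2$. For any
  $\beta$ ending in $W$, the map $\Phi_\beta$ is conjugate in $\Lambda$ to one of
  these $\Phi_{\beta_0c}$. So we may assume that $\delta,K$ are valid for $\beta$.

  Let $0<\ell(\gamma)\le\delta$ and $g=\Phi_\beta(\gamma)$. The bound $K$ applies to
  $\gamma^k$, where $k$ is the integer part of $\delta/\ell(\gamma)$. By (\ref{axis})
  we get
  \begin{equation}\label{translation}
    \|g\|\le C\ell(\gamma),\qquad C=2K/\delta .
  \end{equation}
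  Put $\varepsilon=\delta/2$. For $\ell(\gamma)\le\varepsilon$ let $Y_\gamma$ be the set
  of points $a$ satisfying the inequality in (\ref{move}). It is $\T$ if $g=1$.
  Otherwise it is the closed neighbourhood of $A_g$ of radius
  $\frac12(C\ell(\gamma)-\|g\|)$.

  Applying (\ref{translation}) to the product of two loops and using
  (\ref{product}), we see that any two of the subtrees $Y_\gamma$ intersect. By
  (\ref{axis}) each of them meets the closed ball of radius $K$ about $*$. Finitely
  many pairwise intersecting subtrees have a common point, so every finite
  intersection of the $Y_\gamma$ meets this ball. As the finite family grows, the
  point of the intersection nearest to $*$ moves monotonically away from $*$
  inside the ball. Since $\T$ is complete, these points converge, and the limit
  lies in all $Y_\gamma$.
\end{proof}

Let $M'_0$ be the open set where $R'\ne0$.

\begin{lemma}\label{unique}
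  Let $\beta$ end in $M'_0$ and let $r>0$. If all $\Phi_\beta(\gamma)$ with
  $\ell(\gamma)\le r$ move both $a$ and $b$ by at most $\mu$, then
  $\dist(a,b)\le6\mu$.
\end{lemma}
\begin{proof}
  By (H3) the holonomies of small parallelograms form a non-constant continuous
  curve. So the elements $\Phi_\beta(\gamma)$ in question form an uncountable set,
  and by Lemma \ref{tree}(c) two of them, $g$ and $h$, do not commute. By
  (\ref{axis}) we have $\|g\|,\|h\|\le\mu$, and $a,b$ are within $\mu/2$ of both
  axes.

  If $\dist(a,b)>6\mu$, the axes share a segment of length greater than $5\mu$. Both
  elements act along it by translations, so $gh$ and $hg$ agree at its midpoint.
  This is impossible, because the action is free.
\end{proof}

Letting $r\to0$, we see that for $\beta$ ending in $M'_0$ the point $a=a(\beta)$ in
(\ref{move}) is unique, whatever the constants. In particular
\begin{equation}\label{equiv}
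  a(\beta_1)=\Phi(\beta_1\beta_2^{-1})\,a(\beta_2)
\end{equation}
for paths with the same endpoint $x'\in M'_0$. Therefore
\[
  f(x')=p\big(a(\beta)\big),\qquad
  \Psi_{x'}=\tau_{a(\beta)}\,\Psi_0\,(\tau'_\beta)^{-1}\colon S_{x'}M'\to S_{f(x')}M
\]
do not depend on the path $\beta$ from $o'$ to $x'$.

\begin{proposition}\label{lipschitz}
  Every point of $M'$ has a neighbourhood $W$ such that $f$ is Lipschitz on
  $W\cap M'_0$. If $c$ is a path in $M'_0$ starting at $\beta(1)$, then the lift of
  $f\circ c$ starting at $a(\beta)$ ends at $a(\beta c)$, and
  \begin{equation}\label{transport}
    \Psi_{c(1)}\circ\tau'_c=\tau_{f\circ c}\circ\Psi_{c(0)} .
  \end{equation}
\end{proposition}
\begin{proof}
  Let $W,C,\varepsilon$ be as in Lemma \ref{center}. Let $c$ be any path from
  $\beta(1)$ with $2\ell(c)<\varepsilon$ and with both ends in $W\cap M'_0$. For a loop
  $\gamma$ at $\beta(1)$ of small length at most $r$, the element
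  $\Phi_\beta(\gamma)=\Phi_{\beta c}(c^{-1}\gamma c)$ moves both $a(\beta)$ and
  $a(\beta c)$ by at most $C(2\ell(c)+r)$. Lemma \ref{unique} gives, as $r\to0$,
  \[
    \dist\big(a(\beta),a(\beta c)\big)\le12\,C\ell(c).
  \]
  This proves the first assertion, after shrinking $W$. For a path $c$ in $M'_0$ it
  also shows that $t\mapsto a(\beta\,c|[0,t])$ is a Lipschitz lift of $f\circ c$.
  Hence $\tau_{a(\beta c)}=\tau_{f\circ c}\,\tau_{a(\beta)}$, which is
  (\ref{transport}).
\end{proof}

\subsubsection*{Regularity and rigidity}

Let $M'_1\subset M'_0$ be the open set where $R'_{x'}$ is injective.

\begin{lemma}\label{smooth}
  The set $M'_1$ has full measure in $M'_0$. On $M'_1$ the map $f$ is a smooth local
  diffeomorphism, and there is a locally constant function $\lambda\ne0$ such that
  $\F'=\F\circ(\lambda\,df)$ and $\Psi$ is induced by $\lambda\,df$.
\end{lemma}
\begin{proof}
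  We work in local coordinates. Applying (\ref{transport}) to straight segments, we
  see that $\Psi$ and all its fibre derivatives are locally Lipschitz in $x'$, and
  that almost everywhere
  \begin{equation}\label{pde}
    \frac{\partial\Psi}{\partial x'^j}+A'^{\,b}_j\frac{\partial\Psi}{\partial z^b}
    =\frac{\partial f^k}{\partial x'^j}\,A_k(f,\Psi).
  \end{equation}
  Next apply (\ref{transport}) to the parallelogram with sides $tX,tY$ at
  $x'\in M'_0$. Its image under $f$ has length $O(t)$. By (H3), the field
  $\Psi_*R'(X,Y)$ is a limit of fields in the image of $R_{f(x')}$, so it belongs to
  this finite dimensional space. As $R_{f(x')}$ is injective,
  \begin{equation}\label{Omega}
    \Psi_*R'_{x'}=R_{f(x')}\circ\Omega_{x'}
  \end{equation}
  for a unique linear map $\Omega_{x'}$ on bivectors. Evaluation at finitely many
  points of the fibre expresses $\Omega$ locally as a smooth function of $x'$, $f$,
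  and values of $\Psi$ and $\partial\Psi/\partial z$. So $\Omega$ is locally
  Lipschitz.

  If $f$ is differentiable at $x'$, the rescaled images of the parallelograms converge
  to the parallelogram with sides $df(X),df(Y)$, with bounded Lipschitz constants.
  Hence $\Omega=\bigwedge^2df$ at $x'$. Suppose that $df(Z)=0$ there for some $Z\ne0$.
  Then $R'(Z,\cdot)=0$. By Lemma \ref{kernel} and (\ref{Omega}), some non-zero
  curvature field of $\F$ is of rotation type, contrary to Proposition
  \ref{rotation}. Thus $df$ is invertible wherever it exists. By Rademacher's theorem
  $M'_1$ has full measure in $M'_0$.

  For $n\ge3$ the homomorphism $B\mapsto\bigwedge^2B$ of $GL(n,\RR)$ has kernel
  $\{\pm1\}$, and its image is a closed Lie subgroup of $GL(\bigwedge^2\RR^n)$. So
  locally on $M'_1$ we can write $\Omega=\bigwedge^2B$, where $B$ is a smooth function
  of $\Omega$. Then $df=\epsilon B$ almost everywhere, with a measurable sign
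  $\epsilon$. The entries $b^k_i$ of $B^{-1}$ are Lipschitz, and
  $\epsilon\,dx'^k=b^k_i\,df^i$. Therefore, in the sense of distributions,
  \[
    d\epsilon\wedge dx'^k=db^k_i\wedge df^i\in L^\infty\qquad(k=1,\dots,n).
  \]
  So $\epsilon$ is locally Lipschitz, hence locally constant.

  Suppose that $f$, $\Psi$ and all fibre derivatives of $\Psi$ are of class $C^{m,1}$
  in $x'$, as we know for $m=0$. Then so are $\Omega$, $B$ and $df$. Hence $f$ is
  $C^{m+1,1}$, and by (\ref{pde}) the same holds for $\Psi$ and its fibre derivatives.
  Thus $f$ and $\Psi$ are smooth on $M'_1$, and $\Psi$ preserves the horizontal
  distributions. It remains to transfer $\F'$ locally to $M$ by $f$ and to apply
  Proposition \ref{gauge}.
\end{proof}

\begin{theorem}\label{embedding}
  Let $\F$ be a generic Finsler metric on a manifold $M$ of dimension $>2$, and let
  $(M',\F')$ be any Finsler manifold whose holonomy group is conjugate to a subgroup
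  of $\Hol_o(M)$. Then either the curvature of $\F'$ vanishes identically, or there
  are a local diffeomorphism $f\colon M'\to M$ and a constant $\lambda\ne0$ with
  $\F'=\F\circ(\lambda\,df)$.
\end{theorem}
\begin{proof}
  If $R'\not\equiv0$, then $M'_1$ is non-empty by Lemma \ref{smooth}. Let $U$ be one of
  its components, so that $\lambda$ is constant on $U$. Let $x'_j\in U$ converge to
  $x'\in M'$. By Proposition \ref{lipschitz} and the completeness of $M$, the points
  $f(x'_j)$ converge to some $x\in M$.

  The maps $\lambda\,df_{x'_j}$ are linear isometries of the tangent norms, so a
  subsequence converges to an isomorphism $B\colon T_{x'}M'\to T_xM$. Passing to the
  limit in (\ref{Omega}) we get $B_*R'_{x'}=\lambda^{-2}R_x\circ\bigwedge^2B$. Hence
  $R'_{x'}$ is injective, and $x'\in U$. Thus $U$ is open and closed, and $U=M'$.
\end{proof}

If the inclusion (\ref{into}) is an equality, the map $f$ is bijective. This gives
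our main result.

\begin{theorem}\label{main}
  Let $\F$ be a generic Finsler metric on a manifold $M$ of dimension $>2$, and let
  $(M',\F')$ be any Finsler manifold. The holonomy groups of $(M,\F)$ and $(M',\F')$
  are conjugate if and only if there are a diffeomorphism $f\colon M'\to M$ and a
  constant $\lambda\ne0$ such that
  \[
    \F'(y)=\F\big(\lambda\,df(y)\big)\qquad\text{for all } y\in TM'.
  \]
\end{theorem}
\begin{proof}
  If such $f$ and $\lambda$ exist, then $\lambda\,df$ intertwines the parallel
  translations. Conversely, assume equality in (\ref{into}), so that the image of $\Phi$
  is $\Lambda^1$. This group is uncountable by Proposition \ref{rotation} and (H3),
  whereas the holonomy group of a flat metric is a quotient of the countable group
  $\pi_1(M')$. So $\F'$ is not flat. By the proof of Theorem \ref{embedding},
  $M'_0=M'$ and the map $f$ constructed above is a local diffeomorphism with
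  $\F'=\F\circ(\lambda\,df)$.

  The set $\T_0$ of all points $a(\beta)$ is path connected by Proposition
  \ref{lipschitz}, hence a subtree. It is $\Lambda^1$-invariant by (\ref{equiv}), so it
  contains the axis of every non-trivial element of $\Lambda^1$. Given $x\in M$, take a
  smooth simple closed curve through $o$ and $x$. The lift through $*$ of its periodic
  extension is locally injective, so it is a line in $\T$. This line is the axis of the
  class of the curve. Therefore $x\in p(\T_0)=f(M')$, and $f$ is surjective. We also
  see that $*=a(\beta_0)$ for some $\beta_0$.

  Suppose that $f(x'_1)=f(x'_2)$, and let $c_i$ be a path from $\beta_0(1)$ to $x'_i$.
  Then $a(\beta_0c_i)=[f\circ c_i]$. The class of the loop
  $(f\circ c_1)(f\circ c_2)^{-1}$ lies in $\Lambda^1$, so it equals $\Phi(\gamma)$ for
  some $\gamma$. By (\ref{equiv}),
  \[
    a(\beta_0c_1)=\Phi(\gamma)\,a(\beta_0c_2)=a(\gamma\beta_0c_2).
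  \]
  The path $c=(\beta_0c_1)^{-1}\gamma\beta_0c_2$ joins $x'_1$ to $x'_2$. By the last
  equation and Proposition \ref{lipschitz}, $f\circ c$ has a closed lift to $\T$, so it
  is tree-like. Lemma \ref{tree}(b) gives $x'_1=x'_2$.
\end{proof}

\begin{remark}
  Theorems \ref{faithful}, \ref{embedding} and \ref{main} also hold for a generic
  \emph{reversible} metric $\F$. Reversible energies are functions on the bundle of
  lines in $TM$. One replaces $SM$ by this bundle in Section 3 and in the
  transversality theorem, and the other arguments are unchanged. The assumption $n>2$
  was used in Proposition \ref{gauge} and Lemma \ref{smooth}. We do not know whether
  Theorem \ref{main} holds for surfaces.
\end{remark}

\end{document}
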